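\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}

\title{Homometric subsets of $\Z_n$ with arbitrary cardinality: \\ every class has subexponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many $k$-element subsets of $\Z_n$, counted up to shifts and reflections, can share one multiset of cyclic distances?
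For $k=5$ the answer is three, by the classification of Erickson and Jones.
For general $k$, the known upper bound had the form $\exp(O(k\log k))$.
We prove the bound $\exp(o(k))$, uniformly in $n$, and the same bound for $k$ points in a torus of any fixed dimension.
Thus the diffraction intensities of a crystal of identical atoms always determine its structure up to $o(1)$ bits per atom.
For collision-free sets, in any abelian group, we obtain $\exp(O(k^{1-\delta}))$ with an absolute $\delta>0$.
We also construct homometry classes in $\Z_n$ of size $\exp(k^{(1-o(1))\log\log\log k/\log\log k})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Ambiguity in crystallographic phase retrieval}

A crystal with $k$ identical atoms in its unit cell is described by a $k$-element subset $A$ of the torus $\T^d=\R^d/\Z^d$.
A diffraction experiment measures the moduli of the Fourier coefficients of $A$.
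Equivalently, it measures the \emph{autocorrelation}
\[
c_A(t)\coloneqq\#\{(a,a')\in A\times A : a-a'=t\}.
\]
Two sets with the same autocorrelation are called \emph{homometric}.
Translates of $A$ and of $-A$ are always homometric with $A$, and we regard them as the same structure.
The basic discrete case is $A\subseteq\Z_n\subset\T$.
There a structure is a \emph{binary bracelet} of length $n$ and weight $k$, and $c_A$ carries the same information as the multiset of cyclic distances.

\subsection*{The size of a homometry class}

A \emph{homometry class} consists of all structures with a given autocorrelation, so its size measures how far the experiment is from identifying the crystal.
For example, the three bracelets
\[
[0,1,4,7,9],\qquad [0,1,3,6,10],\qquad [0,2,3,6,11]
\]
of length $18$ all have the distances $1,2,3,3,4,5,6,7,8,9$.
Write $N_d(k)$ for the largest size of a homometry class of $k$-element subsets of $\T^d$.
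In particular, $N_1(k)$ bounds every class of bracelets of weight $k$, whatever the length $n$.

\begin{prob}\label{prob:main}
How fast does $N_d(k)$ grow with $k$? In particular, can a homometry class be exponentially large?
\end{prob}

For small $k$, the largest class can be read off from a complete classification.
It has two bracelets when $k=4$ \cite{Rosenblatt}, and three when $k=5$ \cite{EJ}.
Erickson and Jones point out that their method is already far less feasible for $k=6$.
For general $k$, one may translate $A$ to contain $0$, which places $A$ inside the support of $c_A$ and gives $N_d(k)\le\binom{k^2}{k}$.
Lemke, Skiena, and Smith \cite{LSS} studied $N_1(k)$ as the maximum number of solutions to an instance of the \emph{beltway problem}.
Their upper bound also has the form $\exp(O(k\log k))$, and their lower bound has the form $\exp(k^{\Omega(1/\log\log k)})$ for infinitely many $k$.
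We know of no later improvement to either form.

Our main result answers the second question in Problem~\ref{prob:main}.

\begin{thm*}[Subexponential theorem; see also Theorem~\ref{thm:main}]
For every $d\ge1$ and all sufficiently large $k$,
\[
N_d(k)\le\exp\left(\frac{k}{(\log\log k)^{1/400}}\right).
\]
\end{thm*}

\noindent Nothing is assumed about the set, its density, or the arithmetic of $n$.
In the other direction, we show that classes can be larger than was known.

\begin{thm*}[Construction theorem; see also Theorem~\ref{thm:lower}]
As $k\to\infty$, there are homometry classes of binary bracelets of weight $k$ and size at least
\[
\exp\left(k^{(1-o(1))\log\log\log k/\log\log k}\right).
\]
\end{thm*}

\noindent The two bounds are still far apart, and we do not determine the true order of growth.
We have not optimized the numerical exponents in our upper bounds.

\subsection*{Overview of the paper}

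The upper bound is proved in three stages.
In Section~\ref{sec:containers} we show that $c_A$, together with a small sample of $A$, confines $A$ to a \emph{container} $S$ not much larger than $A$.
In Section~\ref{sec:unpopular} we show that there are few possibilities for $A$ at those points of $S$ which lie in few additive quadruples.
At the remaining \emph{popular} points we use arithmetic.
Each prime ideal dividing $|\hat A(\chi)|^2$ divides $\hat A(\chi)$ or its complex conjugate.
Learning which one costs a single bit, but the additive structure of the popular points makes the resulting congruence worth many bits.
We measure this gain with Gaussian sums over lattices (Section~\ref{sec:lattices}) and carry out the count in Section~\ref{sec:popular}.
The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:open} lists open problems.

\subsection*{The collision-free version and difference sets}

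The first two stages work in every abelian group.
They give a bound in terms of the \emph{additive energy} $\En(A)\coloneqq\sum_t c_A(t)^2\le k^3$, which is constant on each class.

\begin{thm*}[Energy theorem; see also Theorem~\ref{thm:energy}]
There is an absolute constant $C$ such that, in any abelian group, at most $\exp\big(Ck\,(\En(A)/k^3)^{1/1600}\big)$ sets are homometric with a given $k$-element set $A$, up to translation.
\end{thm*}

\noindent A bracelet is \emph{collision-free} if none of its distances is repeated.
Such a bracelet need not be determined by its distances, even for $k=5$ \cite{EJ}.
It has $\En(A)\le3k^2$, however, so its class has size $\exp(O(k^{1-1/1600}))$.
Likewise, all $(v,k,\lambda)$-difference sets in a given abelian group are homometric and have energy at most $2\lambda k^2$.
Up to translation there are therefore $\exp(O(k(\lambda/k)^{1/1600}))$ of them, and in a cyclic group there are $\exp(o(k))$ for every $\lambda$.

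\subsection*{Background and sources of the method}

Homometric subsets of $\Z_n$ go back to Patterson \cite{Patterson}.
Their algebraic theory is developed in \cite{RosenblattSeymour,Rosenblatt}, and \cite{BE} surveys the modern phase retrieval problem.
The classification in \cite{EJ} has been refined in \cite{Methawisal}.
On the line, the factorization of polynomials gives a bound for the size of a class which is polynomial in $k$ \cite{LSS}.
That argument does not extend to the circle; see \cite{HD} for a comparison of the two settings.

We use three published theorems as black boxes, and state each where it is needed.
They are a small-deviation inequality of Feige \cite{Feige}, a correlation inequality of Regev and Stephens-Davidowitz \cite{RS}, and a height bound of Amoroso and Dvornicich \cite{AD}.
Several other ideas are borrowed.
Describing a container by a small subset is due to Kleitman and Winston \cite{KW}; see also \cite{BMS,ST}.
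The cubic statistic of Section~\ref{sec:containers} is in the spirit of Sayre's equation \cite{Sayre} from the direct methods of crystallography.
Conditioning on a Gaussian observation, as in Section~\ref{sec:unpopular}, comes from stochastic localization \cite{Eldan,EM}.
The passage to a dense sublattice in Section~\ref{sec:lattices} was suggested by the reverse Minkowski theorem \cite{RSMink}.
Factoring character sums into prime ideals is classical for difference sets \cite{Turyn}, as is building a set from blocks with disjoint Fourier supports \cite{McFarland,DJ}.

\subsection*{The Z-relation}

In music theory, homometric chords are called \emph{Z-related}, and their common multiset of distances is the \emph{interval content}.
The subexponential theorem says that a family of mutually Z-related $k$-note chords has $\exp(o(k))$ members, in every equal temperament at once.
Consequently, the $k$-note chords in an $n$-tone scale have at least $n^{-1}\binom nk e^{-o(k)}$ different interval contents.

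\section{Containers for homometric families}\label{sec:containers}

Logarithms are natural unless a base is shown.
The letter $C$ and the notation $O(\cdot)$ stand for absolute constants.

\subsection*{Homometric families}

\begin{dfn}[Homometric family]
A \emph{homometric family of weight $k$} is a collection $\F$ of $k$-element subsets of an abelian group with a common autocorrelation $c$.
It is \emph{based} if every member contains $0$.
\end{dfn}

The members of a based family lie in the support of $c$, which has at most $k^2$ elements.
To bound the size of a homometry class, it suffices to bound the size of a based family.

\begin{lemma}\label{lemma:finite}
For every based homometric family there is one in a finite abelian group $G$ with the same size, weight, and energy.
If the original family lies in $\T^d$, then $G$ can be generated by $d$ elements.
\end{lemma}

\begin{proof}
The support $D$ of $c$ generates a group $\Z^s\times H$ with $H$ finite.
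For a large prime $p\nmid|H|$, some homomorphism $\Z^s\to\Z_p$ induces a map to $G\coloneqq\Z_p\times H$ which is injective on $D$.
The image of the family has the required properties.
A finite subgroup $H$ of $\T^d$ is generated by $d$ elements, and then so is $G$.
\end{proof}

From now until Section~\ref{sec:main}, the group $G$ is finite.
We identify subsets of $G$ with their indicator functions, and multisets with their multiplicity functions.
For a function $f$ on $G$ and a character $\chi$, put $\hat f(\chi)=\sum_xf(x)\chi(x)$ and $\tilde f(x)=f(-x)$, and let $\|f\|$ be the $\ell^2$ norm.
Writing $\E_\chi$ for the average over all characters, we have $\E_\chi|\hat f(\chi)|^2=\|f\|^2$.
Every $A\in\F$ satisfies
\begin{equation}\label{eq:homometry}
A*\tilde A=c,\qquad \hat A(\chi)\hat A(\bar\chi)=\hat c(\chi),\qquad \E_\chi\hat c(\chi)=k.
\end{equation}

\subsection*{Shrinking a container}

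Feige \cite{Feige} proved that a sum of independent nonnegative random variables, each with mean at most $1$, is less than its expectation plus $1$ with probability at least $1/13$.
After shifting and scaling, this gives the following.
If $\xi_1,\dots,\xi_r\ge-\eta$ are independent and identically distributed with mean $\mu$, then
\begin{equation}\label{eq:feige}
\Prob\big(\xi_1+\dots+\xi_r\le(r+1)\mu+\eta\big)\ge1/13.
\end{equation}

We say that a collection of sets \emph{covers} $\F$ if each member of $\F$ is contained in one of them.

\begin{lemma}\label{lemma:shrink}
There is a constant $M_0$ with the following property.
Let $M_0\le M\le k^2$, and let $\F$ be a homometric family of $k$-element subsets of a set $D\subseteq G$ with $|D|\le Mk$.
Then $\F$ is covered by at most $\exp(CkM^{-1/20}\log^2M)$ sets of size at most $M^{1/2}k$.
\end{lemma}

\begin{proof}
Put $r=\lceil kM^{-1/20}\rceil$ and $\kappa=k/r$. Since $M\le k^2$, we have
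\[
\tfrac12M^{1/20}\le\kappa\le M^{1/20},\qquad r\ge\kappa^9.
\]
By taking $M_0$ large we may assume that $\kappa$ is large.
Let $\Gamma=\{\chi:\hat c(\chi)>\kappa^5k\}$, and let $\Phi$ be the real even function with $\hat\Phi=1_\Gamma$.
Convolution with $\Phi$ is an orthogonal projection, and $\Phi(0)\le\kappa^{-5}$ by \eqref{eq:homometry}.
Fix $A\in\F$.
We will construct a set containing $A$ from $c$ and a few small multisets of elements of $D$.

\textbf{Step 1: A greedy subset.}
Start with $Y=\varnothing$.
As long as $|Y|<r$ and some $x\in A\setminus Y$ has $(\Phi*Y)(x)\le\kappa^{-5}$, add such an $x$ to $Y$.
Each addition increases $\|\Phi*Y\|^2=\langle\Phi*Y,Y\rangle$ by $2(\Phi*Y)(x)+\Phi(0)$.
Hence at the end
\begin{equation}\label{eq:greedy}
\|\Phi*Y\|^2\le3\kappa^{-5}r.
\end{equation}
If $|Y|<r$, then $A$ lies in $Y\cup\{x:(\Phi*Y)(x)>\kappa^{-5}\}$.
This set is determined by $Y$ and has size at most $r+3\kappa^5r\le M^{1/2}k$, so we use it as the container.

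Assume from now on that $|Y|=r$.
Put $\psi=Y-\Phi*Y$ and $\eta=18\kappa^{-3/2}r$.
Then $\hat\psi$ vanishes on $\Gamma$, and $\|\psi\|^2\le r$.
By \eqref{eq:greedy} and Cauchy--Schwarz,
\begin{equation}\label{eq:almostpositive}
\sum_{b\in A}\psi(b)\ge r-\eta,\qquad\text{and}\qquad f*\psi\ge-\eta\ \text{ whenever $f\ge0$ and $\|f\|^2\le100\kappa k$}.
\end{equation}

\textbf{Step 2: A small random set.}
Choose $p_1,\dots,p_r,q_1,\dots,q_r$ independently and uniformly from $A$, and let $P$ and $Q$ be the two resulting multisets. Define
\[
Z=(\kappa^2P*\tilde Q-c)*\psi,\qquad S(P,Q)=\{x\in G:Z(x)\le-r/2\}.
\]
We have $\E\,\kappa\hat P(\chi)=\hat A(\chi)$ and $\E|\kappa\hat P(\chi)|^2\le\hat c(\chi)+\kappa k$, and likewise for $Q$.
So the Fourier transform of $\kappa^2P*\tilde Q$ at $\chi$ has mean $\hat c(\chi)$ and variance at most $2\kappa k\,\hat c(\chi)+\kappa^2k^2$.
For $\chi\notin\Gamma$ this is at most $3\kappa^6k^2$.
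Therefore $\E\|Z\|^2\le3\kappa^6k^2r$, and
\begin{equation}\label{eq:size}
\E|S(P,Q)|\le12\kappa^7k.
\end{equation}

\textbf{Step 3: Each $x\in A$ lies in $S(P,Q)$ with probability at least $1/500$.}
The reason is that $x$ is usually missing from $P$, which biases $Z(x)$ downward by about $r$.
Put $A'=A\setminus\{x\}$ and $\gamma=(c*\psi)(x)$.
Since $\hat c\le\kappa^5k$ on the support of $\hat\psi$, Cauchy--Schwarz gives $|\gamma|\le(\kappa^5k^2r)^{1/2}$. As $r\ge\kappa^9$, it follows that
\begin{equation}\label{eq:gamma}
|\gamma|/r\le r/\kappa.
\end{equation}
Let $g(b)=\sum_{a\in A'}\psi(x-a+b)$.
By \eqref{eq:almostpositive}, we have $g\ge-\eta$ and
\[
\sum_{b\in A}g(b)=\gamma-\sum_{b\in A}\psi(b)\le\gamma-r+\eta.
\]
By \eqref{eq:feige} and \eqref{eq:gamma}, with probability at least $1/13$,
\begin{equation}\label{eq:Q}
\kappa\sum_jg(q_j)\le\Big(1+\frac1r\Big)(\gamma-r+\eta)+\kappa\eta=\gamma-r+O(\kappa^{-1/2}r).
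\end{equation}
Also $\E\|Q\|^2\le2r$.
So with probability at least $1/13-1/50>1/18$, both \eqref{eq:Q} and $\|Q\|^2\le100r$ hold.

Fix such a $Q$, and let $h(a)=(\kappa\tilde Q*\psi)(x-a)$.
Then $h\ge-\eta$ by \eqref{eq:almostpositive}, and
\[
\sum_{a\in A'}h(a)=\kappa\sum_jg(q_j),\qquad Z(x)+\gamma=\kappa\sum_ih(p_i).
\]
With probability at least $1/2$, no $p_i$ equals $x$.
Given this event, the $p_i$ are independent and uniform on $A'$.
Note that $\kappa(r+1)/(k-1)=1+O(1/r)$.
By \eqref{eq:feige}, \eqref{eq:gamma}, and \eqref{eq:Q}, with conditional probability at least $1/13$,
\[
Z(x)+\gamma\le\frac{\kappa(r+1)}{k-1}\sum_{a\in A'}h(a)+\kappa\eta\le\gamma-r+O(\kappa^{-1/2}r).
\]
In that case $Z(x)\le-r/2$.
The claim follows because $18\cdot2\cdot13<500$.

\textbf{Step 4: Repetition.}
Take $J=\lceil500\log M\rceil$ independent pairs $(P,Q)$, and let $S$ be the union of the sets $S(P,Q)$.
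By Step 3, $\E|A\setminus S|\le k/M$.
By \eqref{eq:size} and Markov's inequality, some outcome has $|S|\le36J\kappa^7k$ and $|A\setminus S|\le3k/M\le r$.
The set $S\cup(A\setminus S)$ contains $A$ and has size at most $M^{1/2}k$.
It is determined by $2J+2$ multisets of at most $r$ elements of $D$, namely $Y$, the $J$ pairs, and $A\setminus S$.
Each of these can be chosen in at most $\binom{|D|+r}{r}=\exp(O(r\log M))$ ways.
\end{proof}

\begin{prop}\label{prop:containers}
There is a constant $K_0$ such that, for every $K\ge K_0$, each based homometric family of weight $k$ is covered by at most $\exp(kK^{-1/20})$ sets of size at most $Kk$.
\end{prop}

\begin{proof}
If $K\ge k$, use the support of $c$.
Otherwise let $j\ge1$ be least such that $K^{2^j}\ge k$; then $K^{2^j}\le k^2$.
Starting from the support of $c$, apply Lemma~\ref{lemma:shrink} with $M=K^{2^j},K^{2^{j-1}},\dots,K^2$ in turn, each time inside every container from the previous step.
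The logarithm of the final number of containers is at most $Ck\sum_{i\ge1}K^{-2^i/20}(2^i\log K)^2$.
This is at most $kK^{-1/20}$ if $K_0$ is large.
\end{proof}

\section{Unpopular points of a container}\label{sec:unpopular}

\begin{dfn}[Popular points]\label{def:popular}
Let $S\subseteq G$ and $K\ge1$.
A point $x\in S$ is \emph{popular} if $x+s-s'\in S$ for at least $K^{-18}|S|^2$ pairs $(s,s')\in S^2$.
We write $U=U_K(S)$ for the set of popular points.
\end{dfn}

\begin{prop}\label{prop:unpopular}
Let $\F$ be a homometric family of $k$-element subsets of $S$, where $|S|\le Kk$.
As $A$ ranges over $\F$, the set $A\setminus U$ takes at most $\exp(4k/K)$ values.
\end{prop}

\begin{proof}
Put $S_1=S\setminus U$.
Choose one member of $\F$ for each value of $A\cap S_1$, and let $X\in\{0,1\}^S$ be uniform among the chosen members.
We must show that the entropy $H(X|_{S_1})$ is at most $4k/K$.

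Let $\xi$ be an independent standard Gaussian vector in $\R^S$, and consider the observation
\[
Y=K^{-1}X+K^{-1/2}\xi.
\]
The mutual information $I(X;Y)$ is at most the mean relative entropy of the law of $Y$ given $X$ with respect to the law of $K^{-1/2}\xi$.
Thus $I(X;Y)\le k/(2K)$.

Define $\Psi(y)=\log\E e^{\langle y,X\rangle}$, and denote its partial derivatives by subscripts.
Since $\|X\|^2=k$ is constant, the law of $X$ given $Y=y$ is the original law tilted by $e^{\langle y,X\rangle}$.
Its mean vector is $(\Psi_i(y))$ and its covariance matrix is $(\Psi_{ij}(y))$.
Put $V=\sum_{a\in S_1}\Psi_{aa}(Y)$.
The binary entropy of $p$ is at most $2\sqrt{p(1-p)}$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:entropy}
H(X|_{S_1})\le\frac{k}{2K}+2\sqrt{|S|\,\E V}.
\end{equation}
It remains to bound $\E V$.

\textbf{Step 1: A differential identity.}
Since $|\hat X(\chi)|^2=\hat c(\chi)$ always holds, for every $y$ we have
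\[
\sum_{i,j\in S}\chi(i-j)\,(\Psi_{ij}+\Psi_i\Psi_j)=\hat c(\chi).
\]
Apply the operator $\sum_{a,b\in S_1}\chi(a-b)\,\partial_a\partial_b$ to obtain
\[
\sum_{i,j,a,b}\chi(i-j+a-b)\big(\Psi_{ijab}+\Psi_i\Psi_{jab}+\Psi_j\Psi_{iab}\big)
+\Big|\sum_{i,a}\chi(i+a)\Psi_{ia}\Big|^2+\Big|\sum_{i,b}\chi(i-b)\Psi_{ib}\Big|^2=0,
\]
where $i,j\in S$ and $a,b\in S_1$.
Now set $y=Y$ and average over $\chi$.
The sum inside the last modulus has average $V$, so its squared modulus has average at least $V^2$.
Let $\mathcal Q=\{(i,j,a,b)\in S^2\times S_1^2:i-j+a-b=0\}$, which is invariant under $(i,j,a,b)\mapsto(j,i,b,a)$.
We obtain
\begin{equation}\label{eq:V}
V^2\le-\sum_{\mathcal Q}\big(\Psi_{ijab}+2\Psi_i\Psi_{jab}\big)(Y).
\end{equation}
Since each $b\in S_1$ is unpopular, $|\mathcal Q|\le K^{-18}|S|^3\le K^{-15}k^3$.

\textbf{Step 2: The higher derivatives are small on average.}
Fix $X$, and regard $F(\xi)=\nabla\Psi(Y)$ as a function of $\xi$.
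It takes values in $[0,1]^S$ with coordinate sum $k$, so $\|F\|^2\le k$.
By Gaussian integration by parts, $\E\,\partial^\alpha F$ is the inner product of $F$ with the Hermite polynomial of multi-index $\alpha$, whose squared norm is $\alpha!$.
Bessel's inequality therefore gives $\|\E\nabla^sF\|^2\le s!\,k$, where the norm of a tensor is the $\ell^2$ norm of its entries.
As $\nabla^sF=K^{-s/2}\nabla^{s+1}\Psi(Y)$, we conclude that for every value of $X$,
\begin{equation}\label{eq:bessel}
\|\E_\xi\nabla^3\Psi(Y)\|^2\le2kK^2,\qquad\|\E_\xi\nabla^4\Psi(Y)\|^2\le6kK^3.
\end{equation}

Take expectations in \eqref{eq:V}.
Because $\Psi_i(Y)=\E[X_i\mid Y]$, we may replace $\Psi_i$ by $X_i\in\{0,1\}$.
A quadruple in $\mathcal Q$ is determined by $(j,a,b)$.
Conditioning on $X$, and using Cauchy--Schwarz with \eqref{eq:bessel}, we find
\[
\E V^2\le|\mathcal Q|^{1/2}\big(\sqrt{6kK^3}+2\sqrt{2kK^2}\big)\le6k^2K^{-6}.
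\]
Hence $\E V\le\sqrt6\,kK^{-3}$.
By \eqref{eq:entropy}, $H(X|_{S_1})\le(\frac12+2\cdot6^{1/4})k/K\le4k/K$.
\end{proof}

\section{Gaussian measures on lattices}\label{sec:lattices}

A \emph{lattice} is a discrete subgroup, of any rank, of a Euclidean space.
For a subset $L$ of a lattice, put $\rho_s(L)=\sum_{x\in L}e^{-\pi\|x\|^2/s^2}$.
The \emph{Gaussian measure of width $s$} on a lattice $\Lambda$ gives $L\subseteq\Lambda$ the mass $\rho_s(L)/\rho_s(\Lambda)$.
For $s=1$ we denote it by $\Prob_\Lambda$.
Regev and Stephens-Davidowitz \cite[Thm.~5.1]{RS} proved that any two subgroups $N,N'\subseteq\Lambda$ are positively correlated:
\begin{equation}\label{eq:correlation}
\Prob_\Lambda(N\cap N')\ge\Prob_\Lambda(N)\,\Prob_\Lambda(N').
\end{equation}
(The case of arbitrary rank follows from that of finite index, since $N=\bigcap_j(N+j!\,\Lambda)$.)

\begin{lemma}\label{lemma:contraction}
Let $\phi:L\to\Lambda$ be a homomorphism of lattices such that $\|\phi x\|\le\|x\|$ for all $x\in L$.
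Then $\Prob_\Lambda(N)\le\Prob_L(\phi^{-1}N)$ for every subgroup $N\subseteq\Lambda$.
\end{lemma}

\begin{proof}
For $u>1$, give $\Lambda\oplus L$ the positive definite form $(y,x)\mapsto\|y\|^2+u\|x\|^2-\|\phi x\|^2$.
The subgroup $N\oplus L$ has mass $\Prob_\Lambda(N)$.
By \eqref{eq:correlation}, this mass does not decrease when we condition on the subgroup $\{(\phi x,x):x\in L\}$, where the form equals $u\|x\|^2$.
Now let $u$ tend to $1$.
\end{proof}

The next lemma finds a large sublattice on which the Gaussian measure is well spread.

\begin{lemma}\label{lemma:core}
Let $m\ge2$ be an integer and $U$ a finite set.
Every subgroup $\Lambda\subseteq\Z^U$ has a subgroup $\Lambda^\circ$ with the following properties.
\begin{enumerate}
\item[(i)] The vectors $v\in\Lambda$ with $\|v\|^2\le2k$ lie in at most $\exp\big((2\pi k+6|U|\log(1+m))/m\big)$ cosets of $\Lambda^\circ$.
\item[(ii)] Every proper subgroup $N\subset\Lambda^\circ$ satisfies $\rho_m(N)\le\frac56\rho_m(\Lambda^\circ)$.
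\end{enumerate}
\end{lemma}

\begin{proof}
For subgroups $N\subseteq L\subseteq\Lambda$, write $\Delta_s(L,N)=\log(\rho_s(L)/\rho_s(N))$.
We first show that
\begin{equation}\label{eq:widths}
\rho_m(N)>\tfrac56\rho_m(L)\quad\Longrightarrow\quad\Delta_{\sqrt m}(L,N)\le\frac6m\Delta_m(L,N).
\end{equation}
Let $p$ and $p'$ be the masses of $L\setminus N$ at widths $\sqrt m$ and $m$, so that $p'<1/6$.
For $1\le j\le m$, the summation map $L^j\to L$ satisfies $\|\sum x_i\|^2/m^2\le\sum\|x_i\|^2/m$.
A sum lies outside $N$ if exactly one of its terms does, so Lemma~\ref{lemma:contraction} gives $p'\ge jp(1-p)^{j-1}$.
If $p>1/m$, then $j=\lfloor1/p\rfloor$ gives $p'\ge1/(2e)>1/6$, a contradiction.
Hence $p\le1/m$, and $j=m$ gives $p'\ge mp/e$.
Thus $-\log(1-p)\le2p\le6p'/m$, which implies \eqref{eq:widths}.

Consider the subgroups $L\subseteq\Lambda$ with $\Delta_{\sqrt m}(\Lambda,L)\le\frac6m\Delta_m(\Lambda,L)$.
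This collection contains $\Lambda$.
It is closed under intersections of chains, by dominated convergence and the countability of $\Lambda$.
So it has a minimal element $\Lambda^\circ$.
If a proper subgroup $N\subset\Lambda^\circ$ violated (ii), then by \eqref{eq:widths} it would also belong to the collection.
This proves (ii).

Since $\rho_m(\Z)\le1+m$, we have $\Delta_{\sqrt m}(\Lambda,\Lambda^\circ)\le\frac6m|U|\log(1+m)$.
Pairing $x$ with $-x$ shows that $\rho_{\sqrt m}(v+\Lambda^\circ)\ge e^{-\pi\|v\|^2/m}\rho_{\sqrt m}(\Lambda^\circ)$.
Summing over cosets proves (i).
\end{proof}

For each $\Lambda$ we fix one such subgroup $\Lambda^\circ$, and call it the \emph{core} of $\Lambda$.

\section{Popular points of a container}\label{sec:popular}

Throughout this section $d$ is fixed, $k$ is sufficiently large in terms of $d$, and
\begin{equation}\label{eq:parameters}
\theta\coloneqq k^{1/(10d+20)},\qquad m\coloneqq\lfloor\log_2\log\theta\rfloor.
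\end{equation}
Our goal is the following proposition, whose notation we keep until the end of the section.

\begin{prop}\label{prop:popular}
Suppose that $G$ is generated by $d$ elements.
Let $1\le K\le m$, let $S\subseteq G$ satisfy $k\le|S|\le Kk$, and put $U=U_K(S)$.
If $\F$ is a homometric family of $k$-element subsets of $S$ which all agree outside $U$, then
\[
\log|\F|\le CK^{19}k\,\frac{\log m}{m}.
\]
\end{prop}

\subsection*{Good characters}

\begin{dfn}[Good characters and associates]
A character $\chi$ is \emph{good} if the root of unity $\chi(s-s')$ has order at most $\theta^3$ for at most $\theta^{-2}|S|^2$ pairs $(s,s')\in S^2$.
Two sets $A,A'\in\F$ are \emph{associates} if, for every good $\chi$, there is a root of unity $u$ with $\hat A(\chi)=u\hat A'(\chi)$.
\end{dfn}

Being associates is an equivalence relation.
We will bound the number of its classes, and then the size of each class.
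Note that the Galois conjugates of a good character, including $\bar\chi$, are good.

\begin{lemma}\label{lemma:good}
The proportion of characters that are not good is at most $2\theta^{-2}$.
\end{lemma}

\begin{proof}
At most $j^d$ elements of $G$ have order $j$.
So at most $\theta^{10(d+1)}\le\theta^{-10}|S|$ elements have order at most $\theta^{10}$.
If $g$ has order $n>\theta^{10}$ and $\chi$ is random, then $\chi(g)$ is uniform among the $n$th roots of unity.
It therefore has order at most $\theta^3$ with probability at most $\theta^6/n\le\theta^{-4}$.
Hence the expected proportion of pairs for which $\chi(s-s')$ has order at most $\theta^3$ is at most $2\theta^{-4}$.
Markov's inequality completes the proof.
\end{proof}

For each prime $\ell$, fix an extension $|\cdot|_\ell$ of the usual $\ell$-adic absolute value to $\overline\Q$.
A root of unity $\omega$ of order $n>1$ has $|1-\omega|_\ell=1$ unless $n$ is a power of $\ell$, in which case
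\begin{equation}\label{eq:roots}
|1-\omega|_\ell=\ell^{-1/\varphi(n)}\ge\exp(-2(\log n)/n).
\end{equation}
Let $\chi$ be good.
Call $\ell$ \emph{exceptional} for $\chi$ if, for more than $\theta^{-2}|S|^2$ pairs, the order of $\chi(s-s')$ is a power of $\ell$ exceeding $\theta^3$.
There are at most $\theta^2$ exceptional primes. Define
\[
\eta=\eta(\ell,\chi)\coloneqq\begin{cases}\exp(-6\theta^{-3}\log\theta),&\ell\text{ is exceptional for }\chi,\\1,&\text{otherwise.}\end{cases}
\]
This number depends only on $\ell$ and the Galois orbit of $\chi$.

From now on, $t_1,\dots,t_m$ are independent copies of $s-s'$, where $s$ and $s'$ are independent and uniform in $S$.
The next lemma is an $\ell$-adic form of the Schwartz--Zippel lemma.

\begin{lemma}\label{lemma:SZ}
Let $\chi$ be good, and let $f\in\overline\Q[z_1,\dots,z_m]$ have degree at most $1$ in each variable.
If $\beta>0$ is the largest $\ell$-adic absolute value of a coefficient of $f$, then
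\[
\Prob\big(|f(\chi(t_1),\dots,\chi(t_m))|_\ell<\eta^m\beta\big)\le2m/\theta.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:roots} and the definitions, at most $2\theta^{-2}|S|^2$ pairs satisfy $|\chi(s)-\chi(s')|_\ell<\eta$.
By the ultrametric inequality, an open disc of radius $\eta$ thus contains $\chi(s)$ for at most $2|S|/\theta$ elements $s\in S$.
Conditioning on $s'$, we get
\begin{equation}\label{eq:disc}
\Prob(|\chi(t_i)-y|_\ell<\eta)\le2/\theta\qquad\text{for every }y\in\overline\Q.
\end{equation}
We now induct on the number $j$ of variables, with $j$ in place of $m$ in the statement; the case $j=0$ is trivial.
Write $f=f_0+z_jf_1$, and let $y_0,y_1$ be the values of $f_0,f_1$.
Outside an event of probability at most $2(j-1)/\theta$, we have $\max(|y_0|_\ell,|y_1|_\ell)\ge\eta^{j-1}\beta$.
If $|y_0|_\ell>|y_1|_\ell$, then $|y_0+\chi(t_j)y_1|_\ell=|y_0|_\ell$.
Otherwise \eqref{eq:disc} shows that $|y_0+\chi(t_j)y_1|_\ell\ge\eta|y_1|_\ell$, except with probability at most $2/\theta$.
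\end{proof}

View $\Z^G$ as a ring under convolution. For $\lambda>0$ it has the ideal
\[
I(\ell,\chi,\lambda)\coloneqq\{f\in\Z^G:|\hat f(\chi)|_\ell\le\lambda\}.
\]
We say that $f\in\Z^G$ is \emph{far from} this ideal if $\chi$ is good and $|\hat f(\chi)|_\ell>\eta^{-m}\lambda$.
(Strictly speaking, this refers to the triple $(\ell,\chi,\lambda)$.)

\begin{lemma}\label{lemma:split}
If $A,A'\in\F$ are not associates, then there are two ideals $I_+$ and $I_-$ of the above form such that $\F\subseteq I_+\cup I_-$, and the function $A-A'$ is far from both.
\end{lemma}

\begin{proof}
There is a good $\chi_0$ with $\hat c(\chi_0)\ne0$ such that $u=\hat A(\chi_0)/\hat A'(\chi_0)$ is not a root of unity.
Amoroso and Dvornicich \cite{AD} proved that a nonzero element of an abelian extension of $\Q$, other than a root of unity, has absolute logarithmic Weil height at least $(\log5)/12$.
All conjugates of $u$ have complex modulus $1$.
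So, writing $O$ for the Galois orbit of $\chi_0$,
\[
\frac{\log5}{12}\le\sum_\ell\frac1{|O|}\sum_{\chi\in O}\log^+\big|\hat A(\chi)/\hat A'(\chi)\big|_\ell.
\]
On the other hand, $\sum_\ell\log(\eta^{-2m})\le12m\theta^{-1}\log\theta$, which tends to $0$ as $k\to\infty$.
Hence there are $\ell$ and $\chi\in O$ for which $\alpha=|\hat A(\chi)|_\ell$ and $\alpha'=|\hat A'(\chi)|_\ell$ satisfy $\alpha>\eta^{-2m}\alpha'$.
Put
\[
\lambda=\sqrt{\alpha\alpha'},\qquad b=|\hat c(\chi)|_\ell,\qquad I_+=I(\ell,\chi,\lambda),\qquad I_-=I(\ell,\bar\chi,b/\lambda).
\]
Every $B\in\F$ has $|\hat B(\chi)|_\ell\,|\hat B(\bar\chi)|_\ell=b$ by \eqref{eq:homometry}, and so lies in $I_+$ or $I_-$.
Since $\alpha>\alpha'$, the function $f=A-A'$ satisfies
\[
|\hat f(\chi)|_\ell=\alpha>\eta^{-m}\lambda,\qquad|\hat f(\bar\chi)|_\ell=b/\alpha'>\eta^{-m}b/\lambda.\qedhere
\]
\end{proof}

\subsection*{A potential on ideals}

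For $e\in\{0,1\}^m$ put $t_e=\sum_ie_it_i$. Define
\[
\mu(w)=\#\{(x,e)\in U\times\{0,1\}^m:x+t_e=w\},\qquad W=\{w\in G:\mu(w)>0\}.
\]
We regard $\Z^U$ and $\Z^W$ as subgroups of $\Z^G$, and give $\Z^W$ the norm $\|y\|_t^2=\sum_wy_w^2/(m^2\mu(w))$.

\begin{dfn}[Potential]
The \emph{potential} of an ideal $J\subseteq\Z^G$ is
\[
\Theta(J)\coloneqq\E_{t_1,\dots,t_m}\log\sum_{y\in J\cap\Z^W}e^{-\pi\|y\|_t^2}\ \ge0.
\]
\end{dfn}

The next two lemmas contain the main idea.
Because the points of $U$ are popular, the $2^m$ translates of $U$ that form $W$ overlap heavily, so the potential is much smaller than $2^m|S|$.
Nevertheless, a single congruence can cost a constant amount of potential for each of the $2^m$ translates.

\begin{lemma}\label{lemma:total}
We have $\Theta(\Z^G)\le C\,2^mK^{19}k(\log m)/m$.
\end{lemma}

\begin{proof}
Put $p=K^{-18}$.
Given $(x,e)\in U\times\{0,1\}^m$, count the indices $i$ with $x+(2e_i-1)t_i\in S$.
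This count is binomial with success probability at least $p$, by Definition~\ref{def:popular} and the symmetry of $t_i$.
By Chebyshev's inequality, it is less than $mp/2$ with probability at most $4/(mp)$.
Each such index gives a different representation
\[
x+t_e=s+t_{e'},\qquad(s,e')\in S\times\{0,1\}^m,
\]
in which $e'$ is obtained from $e$ by changing coordinate $i$.
At most $2^{m+1}|S|/(mp)$ elements of $G$ have $mp/2$ or more representations of this kind.
Therefore $\E|W|\le6\cdot2^m|S|/(mp)$.

The coordinate $w$ contributes at most
\[
\log\big(1+m\sqrt{\mu(w)}\big)\le\log(1+m^{3/2})+\mu(w)/m
\]
to the logarithm in the definition of $\Theta(\Z^G)$.
The lemma follows since $\sum_w\mu(w)=2^m|U|$ and $|S|\le Kk$.
\end{proof}

\begin{lemma}\label{lemma:drop}
Let $J$ be an ideal, and let $\Lambda^\circ$ be the core of $J\cap\Z^U$.
If some element of $\Lambda^\circ$ is far from $I=I(\ell,\chi,\lambda)$, then $\Theta(J\cap I)\le\Theta(J)-2^m/6$.
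\end{lemma}

\begin{proof}
For fixed $t=(t_1,\dots,t_m)$, let $q(t)$ be the mass of $J\cap I\cap\Z^W$ under the Gaussian measure on $J\cap\Z^W$ with the norm $\|\cdot\|_t$.
Then $\Theta(J)-\Theta(J\cap I)=-\E\log q(t)$.

Given $f_e\in\Lambda^\circ$ for each $e\in\{0,1\}^m$, let $y$ be the sum of the translates of the $f_e$ by the $t_e$.
Then $y\in J\cap\Z^W$, because $J$ is an ideal.
Cauchy--Schwarz at each $w$ gives $\|y\|_t^2\le\sum_e\|f_e\|^2/m^2$.
Now choose the $f_e$ independently of each other and of $t$, from the Gaussian measure of width $m$ on $\Lambda^\circ$.
Lemma~\ref{lemma:contraction} gives $q(t)\le\Prob(y\in I\mid t)$.

The elements of $\Lambda^\circ$ that are not far from $I$ form a proper subgroup.
By Lemma~\ref{lemma:core}(ii), some $f_e$ is far from $I$ with probability at least $1-(5/6)^{2^m}$.
Condition on such a choice of the $f_e$. Since
\[
\hat y(\chi)=\sum_e\hat f_e(\chi)\prod_i\chi(t_i)^{e_i},
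\]
Lemma~\ref{lemma:SZ} shows that $|\hat y(\chi)|_\ell>\lambda$ except with probability at most $2m/\theta$.
As $2^m\le\log\theta$, we obtain
\[
\E\,q(t)\le(5/6)^{2^m}+2m/\theta\le2\,(5/6)^{2^m}.
\]
By Jensen's inequality, $-\E\log q(t)\ge2^m\log(6/5)-\log2\ge2^m/6$.
\end{proof}

\subsection*{Counting associates}

We organize $\F$ by means of a binary tree whose nodes are labeled by ideals.

\begin{alg}\label{alg:tree}
Label the root by $\Z^G$.
At a node labeled $J$, let $\Lambda^\circ$ be the core of $J\cap\Z^U$.
\begin{itemize}
\item If there are $A,A'\in\F\cap J$ which are not associates and satisfy $A-A'\in\Lambda^\circ$, choose one such pair. Take $I_\pm$ from Lemma~\ref{lemma:split}, and create children labeled $J\cap I_+$ and $J\cap I_-$.
\item Otherwise the node is a leaf.
\end{itemize}
\end{alg}

\begin{lemma}\label{lemma:classes}
The family $\F$ has at most $\exp(CK^{19}k(\log m)/m)$ classes of associates.
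\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:drop}, the potential drops by at least $2^m/6$ along each edge of the tree.
By Lemma~\ref{lemma:total}, the depth is therefore $O(K^{19}k(\log m)/m)$, and the same bound holds for the logarithm of the number of leaves.
By Lemma~\ref{lemma:split}, each member of $\F$ belongs to the label of some leaf.

Let $J$ label a leaf, and fix $A_0\in\F\cap J$ if there is one.
For each $A\in\F\cap J$, the vector $A-A_0$ lies in $J\cap\Z^U$ and has squared norm at most $2k$.
By Lemma~\ref{lemma:core}(i), these vectors lie in $\exp(O(Kk(\log m)/m))$ cosets of the core.
Since the node is a leaf, sets giving the same coset are associates.
\end{proof}

\begin{lemma}\label{lemma:associates}
Each class of associates has at most $\exp(k/m)$ members.
\end{lemma}

\begin{proof}
For $\alpha\in\overline\Q$, let $\tau(\alpha)$ be the average of the conjugates of $\alpha$; this is a $\Q$-linear function.
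A root of unity $\omega$ of order $n$ has $|\tau(\omega)|\le1/\varphi(n)\le\sqrt{2/n}$.

\textbf{Step 1: For good $\chi$, the number $\hat A(\chi)$ takes at most $4k^{11}$ values on a class.}
Fix $A_0$ in the class.
We may assume that $\hat c(\chi)\ne0$.
Then $\hat c(\chi)$ is a totally positive algebraic integer, so $\tau(\hat c(\chi))\ge1$ by the inequality of arithmetic and geometric means.
If $\hat A(\chi)=u\hat A_0(\chi)$ with $u$ a root of unity, then
\[
\hat c(\chi)=\sum_{a\in A}\sum_{a'\in A_0}\bar u\,\chi(a-a').
\]
Some term has $|\tau|\ge k^{-2}$, and hence has order at most $2k^4$.
There are at most $4k^8$ such roots of unity, and at most $|S|\,k\le k^3$ possible pairs $(a,a')$.
This bounds the number of choices for $u$.

\textbf{Step 2: One character lowers the dimension substantially.}
Let $\F'$ be a subset of the class whose affine span in $\R^S$ has dimension $w>\theta^{-1/2}|S|$.
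Let $\Pi$ be the orthogonal projection onto the span of the differences of its members, extended to $\mathbb C^S$.
Put $v_\chi=(\chi(s))_{s\in S}$.
Since $\E_\chi v_\chi v_\chi^*$ is the identity matrix, $\E_\chi\|\Pi v_\chi\|^2=w$.
By Lemma~\ref{lemma:good}, the characters that are not good contribute at most $2\theta^{-2}|S|\le w/2$ to this average.
So there is a Galois orbit $O$ of good characters such that the matrix $R=|O|^{-1}\sum_{\chi\in O}v_\chi v_\chi^*$ has $\operatorname{tr}(\Pi R\Pi)\ge w/2$.

The entries of $R$ are the numbers $\tau(\chi(s-s'))$, for any $\chi\in O$.
Since $\chi$ is good, their squares sum to at most $(\theta^{-2}+2\theta^{-3})|S|^2\le2\theta^{-2}|S|^2$.
Applying Cauchy--Schwarz to the eigenvalues of $\Pi R\Pi$, we get
\[
\operatorname{rank}(\Pi R\Pi)\ge\frac{(w/2)^2}{2\theta^{-2}|S|^2}\ge\frac\theta8.
\]
If two members of $\F'$ have the same Fourier coefficient at one $\chi\in O$, then they agree at all of $O$, and their difference lies in $\ker R$.
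By Step 1, $\F'$ thus splits into at most $4k^{11}$ parts, each of affine dimension at most $w-\theta/8$.

Starting from the whole class, repeat Step 2 until every part has dimension at most $\theta^{-1/2}|S|$.
This takes at most $8|S|/\theta$ rounds.
An affine space of dimension $w$ contains at most $2^w$ points of $\{0,1\}^S$, since it projects injectively onto some $w$ coordinates.
The logarithm of the size of the class is therefore at most
\[
8\theta^{-1}|S|\log(4k^{11})+\theta^{-1/2}|S|,
\]
which is less than $k/m$ because $|S|\le mk$.
\end{proof}

Lemmas~\ref{lemma:classes} and~\ref{lemma:associates} together prove Proposition~\ref{prop:popular}.

\section{Homometry classes of arbitrary weight}\label{sec:main}

\subsection*{Upper bounds}

\begin{thm}\label{thm:main}
For every $d\ge1$ there is a $k_0(d)$ such that, for all $k\ge k_0(d)$, every homometry class of $k$-element subsets of $\T^d$ has at most $\exp\big(k/(\log\log k)^{1/400}\big)$ members.
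In particular, this bound holds for binary bracelets of weight $k\ge k_0(1)$ and any length $n$.
\end{thm}

\begin{proof}
Choose a representative containing $0$ for each structure in the class.
By Lemma~\ref{lemma:finite}, it suffices to bound a based homometric family $\F$ in a finite group generated by $d$ elements.
Take $m$ from \eqref{eq:parameters} and put $K=m^{1/20}$.
We specify $A\in\F$ by choosing a container $S$ (Proposition~\ref{prop:containers}), then the set $A\setminus U_K(S)$ (Proposition~\ref{prop:unpopular}), and then $A$ itself (Proposition~\ref{prop:popular}).
This gives
\[
\log|\F|\le kK^{-1/20}+\frac{4k}K+CK^{19}k\,\frac{\log m}m=(1+o(1))\,k\,m^{-1/400}.
\]
The theorem follows because $m\sim(\log\log k)/\log2$ and $\log2<1$.
\end{proof}

\begin{thm}\label{thm:energy}
Let $A$ be a $k$-element subset of an abelian group, and write $\En(A)=\varepsilon k^3$.
Up to translation, at most $\exp(Ck\varepsilon^{1/1600})$ sets are homometric with $A$.
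In particular, there are at most $e^{Ck}$ such sets.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:finite}, it suffices to bound a based family $\F$ of energy $\varepsilon k^3$ in a finite group.
Put $K=\varepsilon^{-1/80}$, so that the desired bound is $\exp(CkK^{-1/20})$.
If $K<K_0$, apply Proposition~\ref{prop:containers} with $K_0$ and count all subsets of each container.
This gives $|\F|\le e^{O(k)}$, which suffices.

Suppose that $K\ge K_0$.
Let $S$ be one of the containers from Proposition~\ref{prop:containers}, let $U=U_K(S)$, and let $B\in\F$ lie in $S$.
By Definition~\ref{def:popular} and H\"older's inequality,
\[
|B\cap U|\,K^{-18}|S|^2\le\#\{(x,s,s')\in B\times S^2:x+s-s'\in S\}\le\E_\chi|\hat B||\hat S|^3\le(\varepsilon k^3)^{1/4}|S|^{9/4}.
\]
Hence $|B\cap U|\le K^{18}\cdot K^{-20}\cdot K^{1/4}k\le k/K$.
So there are at most $(eK^2)^{k/K}$ choices for $B\cap U$.
By Proposition~\ref{prop:unpopular}, there are at most $e^{4k/K}$ choices for $B\setminus U$.
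Multiplying by the number of containers completes the proof.
\end{proof}

\subsection*{A construction of large classes}

\begin{thm}\label{thm:lower}
For every large $k$ there is an $n$, and a homometry class of binary bracelets with length $n$ and weight $k$, whose size is at least
\[
\exp\left(k^{(1-o(1))\log\log\log k/\log\log k}\right).
\]
\end{thm}

\begin{proof}
Put $L=\log k$ and $b=\lfloor L/\log\log L\rfloor$.
Let $p_1<\dots<p_b$ be the first $b$ primes greater than $3$, and put $a=\lfloor(L-2b)/\log p_b\rfloor$.
Choose a prime $q$ with $k<q\le2k$, and let $n=6p_1\cdots p_b\,q$.
We write $\Z_n$ multiplicatively and work in its group ring.
Let $h,g,g_1,\dots,g_b,z$ be elements of orders $2,3,p_1,\dots,p_b,q$, respectively.

For each $a$-element subset $I\subseteq\{1,\dots,b\}$, define
\[
f_I=(1-g)\prod_{i\in I}\big(1+g_i+\dots+g_i^{p_i-1}\big)\prod_{i\notin I}(1-g_i).
\]
Its coefficients lie in $\{0,\pm1\}$, so $f_I=f_I^+-f_I^-$ for disjoint sets $f_I^\pm$.
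Then $B_I\coloneqq f_I^++hf_I^-$ is a set with at most $2^{b+1}p_b^a$ elements, and $hB_I\ne B_I$.
For large $k$,
\[
\sum_I|B_I|\le2^{2b+1}p_b^a\le2k(4/e^2)^b\le k-2.
\]
We can therefore bring the total size to exactly $k$ by adding copies of the subgroups $\langle h\rangle$ and $\langle g\rangle$.
Multiply these copies and the sets $B_I$ by distinct powers of $z$, which makes them all disjoint.
Let $z^{n_I}$ be the power used for $B_I$, and let $R$ be the union of the added cosets.
For each choice of $\sigma_I\in\{0,1\}$ we obtain a different $k$-element set
\[
A_\sigma=R+\sum_Ih^{\sigma_I}z^{n_I}B_I.
\]

We check that $|\hat A_\sigma(\chi)|$ does not depend on $\sigma$.
This is clear if $\chi(h)=1$.
If $\chi(h)=-1$, then $\hat B_I(\chi)=\hat f_I(\chi)$, which vanishes unless $\chi(g)\ne1$ and $I=\{i:\chi(g_i)=1\}$.
So if $\chi(g)=1$, then $\hat A_\sigma(\chi)=\hat R(\chi)$.
If $\chi(g)\ne1$, then $\hat R(\chi)=0$ and at most one $I$ contributes, so $\sigma$ affects only the sign.

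Thus the $2^{\binom ba}$ sets $A_\sigma$ are homometric.
A bracelet has at most $2n$ representatives, and $\log n=O(L^2)$.
Finally, $\log p_b\sim\log L$, so $a\sim L/\log L$ and
\[
\log\binom ba\ge a\log\frac ba=(1-o(1))\frac{L\log\log L}{\log L}.
\]
The division by $2n$ is negligible in comparison, and the theorem follows.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{prob}
Is Theorem~\ref{thm:lower} sharp? As a first step, is $N_1(k)\le\exp(k^{1-\delta})$ for some $\delta>0$ and all large $k$?
\end{prob}

By Theorem~\ref{thm:energy}, a power saving can fail only for sets of energy $k^{3-o(1)}$.
For such sets our saving is limited by Lemma~\ref{lemma:drop}.
There a congruence is credited with only $O(\log k)$ bits, and this forces $m=O(\log\log k)$.

\begin{prob}
For fixed $d\ge2$, is $N_d(k)\le\exp(k^{1/2+o(1)})$?
\end{prob}

The exponent $1/2$ could not be lowered.
For an odd prime $p$, McFarland's construction \cite{McFarland} gives at least $(p+2)!$ difference sets of size $k=p(p+1)$ in $\Z_p^2\times\Z_{p+2}$, and this group embeds in $\T^2$.

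\begin{prob}
Given the distances of a $k$-element subset of $\Z_n$, can its homometry class be listed in time $e^{o(k)}(\log n)^{O(1)}$?
\end{prob}

Theorem~\ref{thm:main} shows that the length of the output is no obstacle.
The containers of Section~\ref{sec:containers} are explicit, but the later stages of our proof only count solutions and do not find them.

\end{document}
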